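# Sublinear Shortest Paths in Homogeneous Networks with Underlying Euclidean Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidirectional search finds shortest paths in sublinear time on random graphs with independent edges and on hyperbolic random graphs. On Euclidean random graphs, the standard model for homogeneous networks with locality, it needs linear time. We show that this is a limitation of the search and not of the networks.

We consider Euclidean random graphs in any fixed dimension $d\ge2$, with any constant average degree above the percolation threshold. Our algorithms are deterministic, read only adjacency lists, and use neither coordinates nor preprocessing. With high probability, they find an exact shortest path between any two vertices in time $\tilde O(n^{3/4+1/(4d)})$, which is $\tilde O(n^{7/8})$ in the plane. They find a $(1+o(1))$-approximate shortest path in time $n^{1/2+o(1)}$. The exponent $1/2$ is optimal on the torus, even for finding an arbitrary path. We also compute the exact diameter of a Euclidean random graph in the square in time $\tilde O(n^{7/8})$.

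## 1 Introduction

A shortest path is a small part of a large graph, so one may hope to find it without reading the whole graph. If no index has been built in advance, the usual tool is the bidirectional breadth-first search (BFS), which grows a ball around each endpoint until the two balls touch.

How much this saves depends on the network. Bläsius et al. [4] arranged random graph models by two features: whether the degrees are heterogeneous, and whether there is an underlying geometry. After their analysis of hyperbolic random graphs, sublinear bounds were known for three of the four resulting classes; see Table 1. The exception is the class of homogeneous networks with geometry, which is used to model road networks and wireless networks. There, two balls of half the radius still contain a constant fraction of the vertices. Experiments show the same division [3].

| | Homogeneous | Heterogeneous |
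|---|---|---|
| **Independent edges** | $n^{1/2+o(1)}$ for random pairs [7] | $n^{1/2+o(1)}$ for random pairs [9] |
| **Underlying geometry** | Bidirectional BFS: $\Theta(n)$. **This paper**, for all pairs: $\tilde O(n^{3/4+1/(4d)})$ exact, $n^{1/2+o(1)}$ approximate | $\tilde O(n^{2-1/\alpha}+n^{1/(2\alpha)})$ for all pairs [4], $n^{1/2+o(1)}$ for random pairs [9] |

*Table 1. Time for one shortest path query in sparse random graphs, without coordinates or preprocessing. The dimension is $d$, and $2\alpha+1\in(2,3)$ is the power-law exponent.*

This leaves open whether the obstacle lies in the algorithm or in the networks. There is good reason to suspect the networks. Without coordinates, nothing near the start reveals the direction of the destination. It is not even clear that a narrow search can keep any direction, since all it sees is an irregular graph of constant average degree.

We show that the linear bound can nevertheless be broken. For two vertices at graph distance $D$, we find an exact shortest path in time $\tilde O(D^{(3d+1)/4})$ and an almost shortest path in time $\tilde O(D^{d/2+o(1)})$, whereas the bidirectional BFS explores about $D^d$ vertices. In the plane, the second bound is almost linear in the length of the output. A lower bound on the torus shows that the exponent $d/2$ is optimal in every dimension.

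The algorithms work like a land survey. Suppose that we can measure Euclidean distances of order $\ell$. Then we can carry a coordinate frame along a chain of simplices, and so follow prescribed routes over a distance $M\ell$. Two such surveys can be made to cross after $O(M^{d/2})$ steps, whatever their relative orientation. This lets us measure distances of order $M\ell$, and we recurse.

The difficulty is that errors in the orientation accumulate. Relative errors in the positions grow by a power of $M$ per level, which is too much for the recursion. However, the relative error in the *length of a straight chain* grows only by a constant factor. We therefore measure each distance twice: once roughly to learn the direction, and once more along a straight line.

#### Related Work

Borassi and Natale [7] analyzed the bidirectional BFS for independent edges. Cerf et al. [9] improved the bounds for scale-free networks by balancing the two searches more finely. Alon et al. [2] gave upper bounds for expanders and query lower bounds for random graphs without geometry. Bläsius and Wilhelm [6] derived sublinear bounds from deterministic expansion conditions, which Euclidean graphs do not meet. Haeupler et al. [15] showed that bidirectional search is close to instance-optimal among algorithms that are correct on every graph. Our algorithms escape this barrier because they only have to be correct on almost all graphs of the model; see Section 4.

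If coordinates are given, a search can be steered towards the destination [23]. Karczmarz, Pawlewicz and Sankowski [17] obtained sublinear exact queries in sufficiently dense random unit disk graphs with Euclidean weights, using coordinates and preprocessing. Coordinates can also be reconstructed from the whole graph [12]. We are not aware of an earlier sublinear bound for Euclidean random graphs that uses the adjacency lists alone.

Some of our ingredients have precursors in sensor networks. Discovering a route by letting two curves cross is the idea behind rumor routing [8], straight line routing [11] and double rulings [22]. Forwarding along a prescribed curve appears in [20], and stitching together well-conditioned local frames appears in [19]. Our crossing pattern is a geometric version of Shanks's baby-step giant-step method [24]. What is new here is the recursion and the error analysis that makes it possible.

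For the diameter of unit disk graphs without coordinates, Chan et al. [10] achieve time $\tilde O(mn^{7/8})$, where $m$ is the number of edges. Bläsius, Schaub and Wilhelm [5] achieve $\tilde O(n^{33/19})$ on Euclidean random graphs of a suitable polynomial degree. These algorithms are always correct on their input classes, while ours is correct with high probability.

Our probabilistic estimates use established methods from first-passage percolation [1, 14, 16, 25]. Similar estimates for the infinite Euclidean random graph are due to de Lima and Valesin [18]. We include a proof because we need them for all pairs of vertices, up to the boundary of a cube.

#### Outline

Section 2 introduces the model and the deterministic property that our algorithms use. Section 3 describes and analyzes the algorithms. Section 4 contains the lower bound. Section 5 proves that Euclidean random graphs have the required property, and Section 6 discusses what remains open.

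## 2 Preliminaries

Graphs are undirected and unweighted, and $\operatorname{dist}(u,v)$ denotes the graph distance. An algorithm accesses the graph by reading adjacency lists. Real arithmetic, including square roots, and dictionary operations have unit cost. Implementing the dictionaries by search trees adds a logarithmic factor.

The dimension $d\ge2$ and the parameters $R$ and $\chi$ below are constants. The letters $c$ and $C$ denote sufficiently small and sufficiently large positive constants, which may differ between occurrences. The notation $\tilde O$ hides powers of $\log n$. *With high probability* means with probability $1-O(1/n)$.

### 2.1 The Euclidean Space

The ground space $\mathbb X$ is the cube $[0,L]^d$ or the torus $\mathbb R^d/L\mathbb Z^d$. We write $|xy|$ for the distance in $\mathbb X$ and $B(x,r)$ for closed balls. We unroll the torus to $\Omega=\mathbb R^d$, so that each point has many *lifts*. Balls of radius at most $L/4$ in the torus are isometric to Euclidean balls. For the cube we set $\Omega=\mathbb X$, and each point is its only lift. In both cases $\Omega$ is convex.

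We use three elementary facts.

**(F1)** Let $x\in\Omega$ and $r\le L/2$. Then $\Omega\cap B(x,r)$ contains a cube of side $r/\sqrt d$ with corner $x$. Hence it contains a ball of radius $r/(2\sqrt d)$, and a point of every congruent copy of the lattice $(r/d)\mathbb Z^d$.

**(F2)** For a unit vector $e$, a vector $y$ and $a>0$,
$$a+\langle y,e\rangle\le|ae+y|\le a+\langle y,e\rangle+\frac{|y|^2}{2a}.$$

**(F3)** If $u,v,w\in\mathbb R^d$ satisfy $|uw|+|wv|\le|uv|+\Delta$, then $w$ is within distance $\sqrt{\Delta(|uv|+\Delta)}$ of the segment from $u$ to $v$.

### 2.2 Euclidean Random Graphs

A *Euclidean random graph*, also called a random geometric graph, has the vertices $1,\dots,n$. They are placed independently and uniformly in the cube or torus of side $n^{1/d}$, and two vertices are adjacent if their distance is at most $R$. We assume that the constant $R$ exceeds the critical radius of continuum percolation, so that there is a giant component [21].

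Our algorithms rely only on the following property. We identify vertices with their positions.

**Definition 2.1.** Let $\Lambda\ge2$ and $\chi\in[0,1)$. A connected graph with vertices in $\mathbb X$ is *$(\Lambda,\chi)$-Euclidean* if

- **(E1)** every point of $\mathbb X$ is within distance $\Lambda$ of a vertex,
- **(E2)** $\big|\operatorname{dist}(u,v)-|uv|\big|\le\Lambda(1+|uv|)^\chi$ for all vertices $u,v$, and
- **(E3)** the degrees of the vertices in any ball of radius $1$ sum to at most $\Lambda$.

The proof of the next theorem is independent of the algorithms and is deferred to Section 5.

**Theorem 2.2.** *There are $\mu=\Theta(1)$ and $\Lambda=\tilde O(1)$ such that the following holds with high probability. After all positions are multiplied by $\mu$, one component of a Euclidean random graph is $(\Lambda,1/2)$-Euclidean. Every other component has at most $\Lambda$ vertices.*

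Put $\sigma=1/(1-\chi)$ and $r_\varepsilon=(2\Lambda/\varepsilon)^\sigma$ for $\varepsilon\le1/2$. For $r\ge r_\varepsilon$ we have $\Lambda\le\varepsilon r$, and (E2) gives
$$\big|\operatorname{dist}(u,v)-|uv|\big|\le\varepsilon\max\{|uv|,r\}.\tag{1}$$
Together with (E3), this shows that a BFS of depth $O(r)$ takes time $O(\Lambda r^d)$. We fix a sufficiently small $\varepsilon_*>0$ that depends only on $d$, and write $r_*=r_{\varepsilon_*}$.

## 3 Bidirectional Surveying

This section proves our main theorem.

**Theorem 3.1.** *There are deterministic algorithms that know $n$, $d$ and $R$, read only adjacency lists, and have the following guarantees on a Euclidean random graph. With high probability, the guarantees hold simultaneously for all $\delta\in(0,1]$ and all vertices $s,t$ with $D=\operatorname{dist}(s,t)<\infty$.*

1. *A path from $s$ to $t$ of length at most $(1+\delta)D$ is found in time $\tilde O\big(\delta^{-d}D^{d/2}\,2^{O(\sqrt{\log D})}\big)$, which is at most $\delta^{-d}n^{1/2+o(1)}$.*
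2. *A shortest path from $s$ to $t$ is found in time $\tilde O(D^{(3d+1)/4})$, which is $\tilde O(n^{3/4+1/(4d)})$.*
3. *In the cube, the diameter of the giant component is computed exactly in time $\tilde O(n^{3/4+1/(4d)})$.*

*On the same event, disconnected pairs are recognized in time $\tilde O(1)$.*

It follows from a statement that involves no randomness.

**Theorem 3.2.** *Let $G$ be $(\Lambda,\chi)$-Euclidean. Suppose that $d$, $\Lambda$ and $\chi$ are known, and that $L$ is known up to a constant factor. Then the following can be computed deterministically from the adjacency lists, where $D=\operatorname{dist}(s,t)$.*

1. *A path from $s$ to $t$ of length at most $(1+\delta)D$, in time $\Lambda^{O(1)}2^{O(\sqrt{\log D})}(D\delta^{-\sigma})^{d/2}$.*
2. *A shortest path from $s$ to $t$, in time $\Lambda^{O(1)}\big(D^{1+(d-1)(1+\chi)/2}+2^{O(\sqrt{\log D})}D^{3d/4}\big)$.*
3. *In the cube, the diameter of $G$, in $\Lambda^{O(1)}\log L$ times the bound of part 2 for $D=L$.*

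*Proof of Theorem 3.1.* Assume the conclusion of Theorem 2.2. Run a BFS from each of $s$ and $t$ until it has seen more than $\Lambda$ vertices. If one of them exhausts its component, the query is answered. Otherwise both vertices lie in the giant component, and we apply Theorem 3.2 with $\chi=1/2$, $\sigma=2$ and $D=O(n^{1/d})$.

For the diameter we need one vertex of the giant component to start from. By (E1), this component contains at least an inverse polylogarithmic fraction of the vertices. By symmetry of the labels, it contains one of the first $\tilde O(1)$ vertices with high probability. ∎

In the rest of this section, $G$ is $(\Lambda,\chi)$-Euclidean. Positions appear only in the analysis.

### 3.1 Three Instruments

Let $\eta=1/(4d^2)\le1/16$. *Instruments of scale $r$ and precision $\varepsilon$* are three deterministic procedures with the following properties.

- $\mathrm{Net}(v,r)$ returns vertices in $B(v,4r)$ such that every point of $\mathbb X\cap B(v,r)$ is within distance $\eta r$ of one of them. Their number is bounded by a constant that depends only on $d$.
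- $\mathrm{Trail}(v,r)$ returns a set of vertices in $B(v,4r)$. If $|uv|\le r$, then $\mathrm{Trail}(u,r)$ and $\mathrm{Trail}(v,r)$ intersect.
- $\mathrm{Gauge}(u,v,r)$ requires $|uv|\le r$ and returns $|uv|$ with an error of at most $\varepsilon r$.

At small scales we can afford to implement them by BFS.

**Lemma 3.3.** *For $\varepsilon\le\varepsilon_*$ and $r\ge r_\varepsilon$, there are instruments of scale $r$ and precision $\varepsilon$ that run in time $O(\Lambda r^d)$.*

*Proof.* Gauge returns $\operatorname{dist}(u,v)$, and Trail returns all vertices at graph distance at most $2r$ from $v$. Both are correct by (1).

Net greedily selects a maximal subset of $\mathrm{Trail}(v,r)$ with pairwise graph distances greater than $\eta r/2$, using one BFS per selected vertex. By (1), the selected vertices have pairwise distances at least $\eta r/4$ in $\mathbb X$, so their number is bounded. Every point of $B(v,r)$ is within $\varepsilon r$ of a vertex. This vertex lies in $\mathrm{Trail}(v,r)$, and is therefore within $\eta r/2+\varepsilon r$ of a selected vertex. The total is at most $\eta r$. ∎

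### 3.2 Stations, Chains and Routes

In this subsection we assume that instruments of precision $\varepsilon\le\varepsilon_*$ are available at all scales in $[\ell,60\ell]$, where $60\ell\le L/100$. A *call* is one use of such an instrument.

We first set up local coordinates. A *station* of scale $\ell$ is a tuple $S=(a_0,\dots,a_d)$ of vertices with $|a_0a_i|\le4\ell$ such that the matrix $A$ with columns $a_i-a_0$ satisfies $\det(A^TA)\ge\ell^{2d}/4$. Its *base* is $a_0$. Gram–Schmidt orthonormalization gives $A=Q_SP$, where $Q_S$ is orthogonal and $P$ is upper triangular with positive diagonal. The *frame* of $S$ is the isometry $g_S(z)=a_0+Q_Sz$, and $g_S^{-1}(x)$ are the *coordinates* of $x$ in $S$. On the torus, these definitions use the lifts nearest to the base.

**Lemma 3.4.** *Each of the following takes $O(1)$ calls.*

1. *Building a station with a given base $v$.*
2. *Computing the coordinates in $S$ of a vertex within distance $52\ell$ of the base, with error $O(\varepsilon\ell)$.*
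3. *For stations $S,S'$ whose bases are within distance $48\ell$, with $g_S^{-1}g_{S'}(z)=y+Uz$, computing a vector $\hat y$ and an orthogonal matrix $\hat U$ such that $|\hat y-y|=O(\varepsilon\ell)$ and $\|\hat U-U\|=O(\varepsilon)$.*

*Proof.* We measure all distances between the vertices involved with $\mathrm{Gauge}(\cdot,\cdot,60\ell)$. By polarization, this gives all inner products of their difference vectors with error $O(\varepsilon\ell^2)$.

For part 1, the points $v\pm\ell e_i$ lie in $\mathbb X$ for a suitable choice of signs, where $e_1,\dots,e_d$ is the standard basis. The set $\mathrm{Net}(v,\ell)$ has vertices within $\eta\ell$ of these points. They give $\det(A^TA)\ge(1-\eta\sqrt d)^{2d}\ell^{2d}\ge\ell^{2d}/2$. Hence the $d$-tuple of net vertices with the largest measured determinant forms a station with $v$.

For part 2, the matrix $P$ is the Cholesky factor of $A^TA$, and $g_S^{-1}(w)=(P^T)^{-1}A^T(w-a_0)$. For part 3, the vector $y$ consists of the coordinates of $a_0'$ in $S$, and $U$ is the Gram–Schmidt orthonormalization of the vectors $g_S^{-1}(a_i')-y$. We evaluate these formulas on the measured data. After scaling to $\ell=1$, the determinant condition places the exact data in a fixed compact set, and the formulas are smooth on a neighborhood of this set. They are therefore Lipschitz on a fixed neighborhood of it, which gives the error bounds. ∎

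A *chain* is a sequence of stations $S_0,\dots,S_N$ in which consecutive bases are within distance $48\ell$. On the torus, we lift each base next to its predecessor. We express all positions, and also $\Omega$, in the coordinates of $S_0$. The frames are then $g_i(z)=p_i+Q_iz$, with $p_0=0$ and $Q_0=I$. Composing the estimates from Lemma 3.4(3) gives *estimated frames* $\hat g_i(z)=\hat p_i+\hat Q_iz$.

The second part of the next lemma is the key to the recursion. For a straight chain, the error in the length is smaller by a factor of $N$ than our bound on the error in the position.

**Lemma 3.5.** *Every chain satisfies the following.*

1. *We have $\|\hat Q_i-Q_i\|=O(i\varepsilon)$ and $|\hat p_i-p_i|=O(i^2\varepsilon\ell)$.*
2. *Suppose that $|p_N|\ge\ell$, that $N^3\varepsilon\le1$, and that all $p_i$ are within distance $3\ell$ of the line through $0$ and $p_N$. Then $\big||\hat p_N|-|p_N|\big|=O(N\varepsilon\ell)$.*

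*Proof.* Let $(y_i,U_i)$ describe the transition from $S_i$ to $S_{i+1}$. Then $Q_{i+1}=Q_iU_i$ and $p_{i+1}=p_i+Q_iy_i$, and the same holds for the estimates. The matrices $F_i=\hat Q_iQ_i^{-1}$ are orthogonal, $F_0=I$, and
$$\|F_{i+1}-F_i\|=\|\hat U_iU_i^{-1}-I\|=O(\varepsilon).$$
Thus $\|F_i-I\|=O(i\varepsilon)$. Moreover, $\hat p_{i+1}-\hat p_i=\hat Q_i\hat y_i=F_i(p_{i+1}-p_i)+O(\varepsilon\ell)$. Summing gives
$$E:=\hat p_N-p_N=\sum_{i=0}^{N-1}(F_i-I)(p_{i+1}-p_i)+O(N\varepsilon\ell).\tag{2}$$
So $|E|=O(N^2\varepsilon\ell)$, and applying this to initial pieces of the chain proves part 1.

For part 2, let $e=p_N/|p_N|$ and write $p_i=\lambda_ie+h_i$ with $h_i\perp e$. Then $h_0=h_N=0$, $|h_i|\le3\ell$ and $|\lambda_{i+1}-\lambda_i|\le48\ell$. Summation by parts gives
$$\sum_{i=0}^{N-1}(F_i-I)(h_{i+1}-h_i)=\sum_{i=1}^{N-1}(F_{i-1}-F_i)h_i=O(N\varepsilon\ell).$$
Since $F_i$ is orthogonal,
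$$\langle(F_i-I)e,e\rangle=-\tfrac12|(F_i-I)e|^2=O(N^2\varepsilon^2).$$
Inserting both bounds into (2) yields $\langle E,e\rangle=O(N\varepsilon\ell+N^3\varepsilon^2\ell)=O(N\varepsilon\ell)$. Finally, $|E|^2/|p_N|=O(N^4\varepsilon^2\ell)=O(N\varepsilon\ell)$, and (F2) completes the proof. ∎

The estimated frames allow us to steer. A *route* is a sequence $0=z_0,z_1,\dots,z_N$ in $\mathbb R^d$ with $|z_{i+1}-z_i|\le\ell$, read in the coordinates of a starting station $S_0$. The *straight route* to $z$ divides the segment from $0$ to $z$ into $\lceil|z|/\ell\rceil$ equal steps. An initial part of a route is *feasible* if all its points are within distance $\ell$ of $\Omega$. The algorithm does not need to know which parts are feasible.

**Lemma 3.6.** *A route with $N^2\varepsilon\le c$ can be followed with $O(N)$ calls, in the following sense. We obtain a chain $S_0,\dots,S_{N'}$ with $N'\le N$ and $|p_i-z_i|\le2\ell$ for all $i\le N'$. If $z_0,\dots,z_j$ is feasible, then $N'\ge j$.*

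*Proof.* Suppose that $S_i$ has been built. By Lemmas 3.4(2) and 3.5(1), we can estimate the position of every vertex in $\mathrm{Net}(p_i,4\ell)$ with error at most $\ell/4$. If some estimate is within $3\ell/2$ of $z_{i+1}$, we build $S_{i+1}$ at that vertex. Otherwise we stop. A new base is within $16\ell$ of $p_i$ and within $2\ell$ of $z_{i+1}$.

If some $x\in\Omega$ satisfies $|x-z_{i+1}|\le\ell$, then $|x-p_i|\le4\ell$. Hence a net vertex lies within $4\eta\ell\le\ell/4$ of $x$. Its estimate is within $3\ell/2$ of $z_{i+1}$, so we do not stop. ∎

### 3.3 From One Scale to the Next

Let $r=M\ell$. We need a short family of routes of which any two nearby copies cross, whatever their orientations. We combine a bundle of parallel segments with surfaces that are just large enough to be pierced by one of them.

**Lemma 3.7.** *For $M\ge C$ and $r\le L/100$, there is an explicit family of routes in $B(0,3r)$, with $O(M^{d/2})$ steps in total, that has the following property. Place two copies of the family by arbitrary isometries, with origins $u,v\in\Omega$ and $|uv|\le r$. Then there are feasible initial parts of two routes, one from each copy, whose endpoints are within distance $2\ell$.*

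*Proof.* Put $h=r/(10d^2)$ and $b=hM^{-(d-2)/(2d-2)}$. Then $\ell\le b\le h$ and $b/\ell=\Theta(M^{d/(2d-2)})$. There are two kinds of routes.

- *Needles.* For each $y\in(h\mathbb Z\times b\mathbb Z^{d-1})\cap B(0,r)$, go straight to $y$ and then straight to $y+3dh\,e_1$. These are $O((r/b)^{d-1})=O(M^{d/2-1})$ routes with $O(M)$ steps each.
- *Shells.* For each $x\in h\mathbb Z^d\cap B(0,2r)$, go straight to a corner of the cube $K_x=x+[-\sqrt d\,b,\sqrt d\,b]^d$. Then walk around a spanning tree of a grid on its surface, fine enough to come within $\ell$ of every surface point. These are $O(1)$ routes with $O(M+(b/\ell)^{d-1})=O(M^{d/2})$ steps each.

By (F1), the set $\Omega\cap B(u,r)$ contains a ball $B^*$ of radius $5dh$, and $B^*\subseteq B(v,2r)$. In the copy at $v$, choose a cube $K$ whose center is within $dh$ of the center of $B^*$. Let $x'$ be the center of $K$ in the coordinates of the copy at $u$. Then
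$$B(x',\sqrt d\,b)\subseteq K\subseteq B(x',dh).$$

Obtain $y$ by rounding the first coordinate of $x'$ down to a multiple of $h$, and the other coordinates down to multiples of $b$. The segment from $y$ to $y+3dh\,e_1$ contains a point with the same first coordinate as $x'$. This point is within $\sqrt{d-1}\,b$ of $x'$, so it lies in $K$. The end of the segment is more than $dh$ away from $x'$, so it lies outside $K$. Hence the segment meets the surface of $K$.

Both $K$ and the segment lie in $B(x',4dh)\subseteq B^*$. So both routes belong to the family, and by convexity they lie in $\Omega$. Each has a point within $\ell$ of the crossing. ∎

**Lemma 3.8.** *There are constants $M_0\ge60$ and $C_1\ge1$ with the following property. Let $M\ge M_0$ and $r=M\ell\le L/100$. Suppose that instruments of precision $\varepsilon\le M^{-d-2}$ are available at all scales in $[\ell,60\ell]$. Then instruments of scale $r$ and precision $C_1\varepsilon$ can be implemented with $O(M^{d/2})$ calls.*

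*Proof.* All routes and chains below have $N=O(M^{d/2})$ steps. Thus $N^2\varepsilon=O(M^{-2})$ is as small as we need.

*Net.* Build a station at $v$, follow the straight routes to all points of $\frac{\eta r}{2d}\mathbb Z^d\cap B(0,2r)$, and return the last base of each chain. By (F1), every point of $\Omega\cap B(v,r)$ is within $\eta r/2$ of a target that lies in $\Omega$. The route to this target is feasible by convexity, so its last base is within $2\ell\le\eta r/2$ of the target. The number of targets depends only on $d$, and all returned vertices lie in $B(v,4r)$.

*Trail.* Build a station at $v$ and follow all routes of Lemma 3.7. Return the union of the sets $\mathrm{Trail}(p,6\ell)$ over all bases $p$ that are reached. This set lies in $B(v,3r+26\ell)\subseteq B(v,4r)$. If $|uv|\le r$, then by Lemmas 3.6 and 3.7 some base reached from $u$ is within $6\ell$ of some base reached from $v$. The sets of these two bases intersect.

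*Gauge.* Compute $\mathrm{Trail}(u,r)$ and $\mathrm{Trail}(v,r)$, and record for each vertex a base that contributed it. A common vertex identifies two bases within distance $48\ell$, one reached from $u$ and one from $v$. Joining their chains gives a chain from $u$ to $v$. Let $z$ be the position of $v$ in the coordinates of its first station. On the torus, $|z|\le7r<L/2$, so $z$ is the nearest lift and $|z|=|uv|$. By Lemma 3.5(1), we obtain $\hat z$ with $|\hat z-z|\le\ell/4$.

If $|\hat z|\le2\ell$, return $\mathrm{Gauge}(u,v,3\ell)$. Otherwise follow the straight route to $\hat z$ from the same first station. It is feasible, because it stays within $\ell/4$ of the segment from $0$ to $z$. Append a station with base $v$. The resulting chain has $O(M)$ steps, and all its bases are within $3\ell$ of that segment. Since $|z|\ge\ell$ and $\varepsilon\le M^{-4}$, Lemma 3.5(2) applies. It yields $|uv|$ with error $O(M\varepsilon\ell)=O(\varepsilon r)$. ∎

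Apart from the factor $M^{d/2}$, each level costs a constant factor in time and a constant factor in precision. We now balance the number of levels against $M$.

**Corollary 3.9.** *For $\varepsilon\le\varepsilon_*$ and $r_\varepsilon\le r\le L/100$, there are instruments of scale $r$ and precision $\varepsilon$ that run in time*
$$T(r,\varepsilon)=\Lambda^{O(1)}\,2^{O(\sqrt{\log r})}\,(r\varepsilon^{-\sigma})^{d/2}.$$

*Proof.* Let $k=\lceil\sqrt{\log_2r}\,\rceil$, $M=2^kM_0$, $\varepsilon_0=\varepsilon C_1^{-k}M^{-d-2}$ and $r_0=r_{\varepsilon_0}$. We use Lemma 3.3 at all scales up to $Mr_0$ and Lemma 3.8 at larger scales. If $r\le Mr_0$, Lemma 3.3 directly gives precision $\varepsilon$.

Otherwise all scales that occur are at least $r_0$, so the lowest level has precision $\varepsilon_0$. Each recursive step divides the scale by at least $M/60\ge2^k$, so the depth is at most $k$. Every level therefore has precision $C_1^k\varepsilon_0\le\min\{\varepsilon,M^{-d-2}\}$ or better, as required.

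A lowest-level call of scale $\rho$ costs $O(\Lambda\rho^d)\le A\rho^{d/2}$, where $A=O(\Lambda(Mr_0)^{d/2})$. Any other call of scale $\rho$ makes $O(M^{d/2})$ calls of scale at most $60\rho/M$. Its remaining work is linear in the number and the output size of these calls. By induction, a call with $j$ levels below it costs at most $C^jA\rho^{d/2}$. Since $j\le k$ and $Mr_0=2^{O(k)}(2\Lambda/\varepsilon)^\sigma$, the bound follows. ∎

### 3.4 From Measurements to Paths

We now trace a straight segment by repeated bisection. The first step is to find a vertex very close to a prescribed point.

**Lemma 3.10.** *Let $\varepsilon\le\varepsilon_*$ and $r_\varepsilon\le\ell\le L/6000$. Let $x\in\mathbb X$ be within distance $4\ell$ of the base of a station of scale $\ell$, and suppose that its coordinates are known with error $O(\varepsilon\ell)$. Then a vertex within distance $O(\varepsilon\ell)$ of $x$ can be found in time $O(T(60\ell,\varepsilon)\log\ell)$.*

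*Proof.* We maintain a vertex $v$ and a radius $\rho$ with $|vx|\le\rho$, starting with the base and $\rho=4\ell$. All vertices of $\mathrm{Net}(v,\rho)$ are within $24\ell$ of the base. By Lemma 3.4(2), we can estimate their distances to $x$ with error $O(\varepsilon\ell)$. The vertex with the smallest estimate is within $\eta\rho+O(\varepsilon\ell)$ of $x$. This is at most $\rho/2$ as long as $\rho\ge C\varepsilon\ell$, so we move there and halve $\rho$.

The nets come from Corollary 3.9 with precision $\varepsilon_*$. They are available because $C\varepsilon\ell\ge C(2\Lambda)^\sigma\ge r_*$. ∎

**Lemma 3.11.** *Let $r_\varepsilon\le\ell\le L/12000$, $\varepsilon\log\ell\le c$ and $|uv|\le\ell$. In time $O(T(120\ell,\varepsilon)\log^2\ell)$ one can find a walk from $u$ to $v$ that has length at most $|uv|+O(\varepsilon\ell\log\ell)$ and comes within distance $O(\varepsilon\ell+r_\varepsilon)$ of every point of the segment from $u$ to $v$.*

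*Proof.* Put $\ell_j=2^{1-j}\ell$. At level $j$ we have a sequence of $2^j+1$ vertices, starting with $(u,v)$ at level $0$. While $\ell_j\ge r_\varepsilon$, we refine each consecutive pair. We build a station of scale $\ell_j$ at the first vertex, estimate the coordinates of the second, and use Lemma 3.10 to insert a vertex within $O(\varepsilon\ell_j)$ of their midpoint.

Let $x_j$ be the largest distance between consecutive vertices at level $j$. Then $x_{j+1}\le x_j/2+O(\varepsilon\ell_j)$, and by induction
$$x_j\le2^{-j}(|uv|+Cj\varepsilon\ell)\le\ell_j.$$
So each refinement is valid. The $i$th vertex at level $j$ differs from the point $u+i2^{-j}(v-u)$ by at most $\sum_{j'<j}O(\varepsilon\ell_{j'})=O(\varepsilon\ell)$.

At the last level $J$ we have $x_J\le\ell_J<r_\varepsilon$ and $2^J\le4\ell/r_\varepsilon$. We connect consecutive vertices by BFS. By (1), the resulting walk has length at most $2^J(x_J+\varepsilon r_\varepsilon)\le|uv|+O(\varepsilon\ell\log\ell)$. It stays close to the segment as claimed, since the points $u+i2^{-J}(v-u)$ have spacing at most $r_\varepsilon$.

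As $d\ge2$, the function $T$ grows at least linearly in the scale. So each of the $O(\log\ell)$ levels costs $O(T(120\ell,\varepsilon)\log\ell)$. The final searches cost $O(\Lambda\ell r_\varepsilon^{d-1})=O(\Lambda(\ell r_\varepsilon)^{d/2})$. ∎

*Proof of Theorem 3.2, parts 1 and 2.*

**Finding the scale.** For $r=r_*,2r_*,4r_*,\dots$ we test whether $\mathrm{Trail}(s,r)$ and $\mathrm{Trail}(t,r)$ intersect, using precision $\varepsilon_*$. We stop at the first success, or at a last scale that is $\Theta(L)$ and at most $L/100$. Success implies $|st|\le8r$, and failure implies $|st|>r$. If we learn that $|st|\le\Lambda^C$, a plain BFS meets both time bounds. Otherwise we obtain a number $\bar D$ with $|st|\le\bar D=O(|st|)$, and $\bar D=\Theta(D)$ exceeds any required constant power of $\Lambda$.

Let $\ell=c\bar D$, with $c$ so small that $\ell\le|st|$ and $2\ell\le L/12000$. For now, let $\varepsilon$ be such that $\varepsilon\log\bar D$ is at most a sufficiently small constant and $\ell\ge r_\varepsilon$.

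**Finding the destination.** Build a station of scale $\ell$ at $s$, and follow the straight routes to all points of $(\ell/d)\mathbb Z^d\cap B(0,3\bar D)$. These are $O(1)$ routes with $O(1)$ steps each. At the last base $p$ of each chain, test whether $\mathrm{Trail}(p,3\ell)$ meets $\mathrm{Trail}(t,3\ell)$. If it does, then $|pt|\le24\ell$. Lemmas 3.4(2) and 3.5(1) then give an estimate $\hat z$ of a lift $z$ of $t$, with error $O(\varepsilon\ell)$. By (F1) and Lemma 3.6, every lift with $|z|\le2|st|$ is within $3\ell$ of some last base, and is therefore found.

**Tracing the segments.** For each estimate $\hat z$, follow the straight route to $\hat z$. It is feasible and has $m=O(1)$ steps. The point $iz/m\in\Omega$ is within $3\ell$ of the $i$th base, and $\hat g_i^{-1}(i\hat z/m)$ gives its coordinates with error $O(\varepsilon\ell)$. Lemma 3.10 finds a vertex $w_i$ within $O(\varepsilon\ell)$ of this point. We set $w_0=s$ and $w_m=t$, and connect consecutive vertices by Lemma 3.11 at scale $2\ell$.

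The time so far is $\Lambda^{O(1)}2^{O(\sqrt{\log D})}(D\varepsilon^{-\sigma})^{d/2}$. We have obtained $O(1)$ walks from $s$ to $t$, each of length $O(D)$, with the following property.

> $(*)$ For every segment $\gamma$ from $s$ to a lift of $t$ with length $|\gamma|\le2|st|$, one of the walks has length at most $|\gamma|+O(\varepsilon D\log D)$ and comes within $O(\varepsilon D+r_\varepsilon)$ of every point of $\gamma$.

**Approximate paths.** Choose $\varepsilon=c\delta/\log\bar D$. If $\ell<r_\varepsilon$, a plain BFS takes time $O(\Lambda D^d)=O(\Lambda(Dr_\varepsilon)^{d/2})$, which meets the bound. Otherwise $|st|\le(1+2\varepsilon)D$ by (1). By $(*)$, the shortest of our walks has length at most $(1+\delta)D$, and removing cycles turns it into a path.

**Exact paths.** Choose $\varepsilon=\bar D^{-(1-\chi)/2}$. Then $r_\varepsilon=(2\Lambda)^\sigma\bar D^{1/2}\le\ell$, and computing the walks takes time $\Lambda^{O(1)}2^{O(\sqrt{\log D})}D^{3d/4}$. Put $W=\Lambda^\sigma\bar D^{(1+\chi)/2}$, so that $\varepsilon D+r_\varepsilon=O(W)$ and $W\le D$.

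Let $w$ lie on a shortest path from $s$ to $t$. By (E2),
$$|sw|+|wt|\le|st|+O(\Lambda D^\chi)\le2|st|.$$
Take the lift of $w$ nearest to $s$, and then the lift of $t$ nearest to that point. The segment $\gamma$ from $s$ to this lift of $t$ has length between $|st|$ and $2|st|$. By (F3), $w$ is within $O(\sqrt{\Lambda D^{1+\chi}})=O(W)$ of $\gamma$. By $(*)$ and (1), it is within graph distance $O(W)$ of one of our walks.

We run a BFS of depth $CW$ from all vertices of the walks simultaneously. The visited set contains every shortest path from $s$ to $t$, so a BFS from $s$ inside this set finds one. The visited set is covered by $O(D/W)$ balls of radius $O(W)$. Hence both searches take time $O(\Lambda DW^{d-1})=\Lambda^{O(1)}D^{1+(d-1)(1+\chi)/2}$. ∎

### 3.5 The Diameter

Let $\mathbb X$ be the cube. We may assume $L\ge\Lambda^C$, since otherwise the whole graph has size $\Lambda^{O(1)}$. Although graph distances can deviate from Euclidean distances by $\Lambda L^\chi$, diametral vertices must lie much closer than that to the corners. The following lemma gives the *few corners* property of [5] with a slack of only $O(\Lambda^\sigma)$.

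**Lemma 3.12.** *If $\rho\ge r_*$ and $\operatorname{dist}(u,v)\ge\operatorname{diam}(G)-2\rho$, then $u$ is within distance $O(\rho)$ of a corner of the cube.*

*Proof.* The claim is trivial for $\rho\ge cL$. Otherwise (E1) and (E2) give $|uv|\ge(\sqrt d-3c)L$, so $u$ and $v$ are within $L/(100\sqrt d)$ of opposite corners. Let the corner near $u$ be the origin, and let $a$ be a vertex within distance $\Lambda$ of it. We may assume $|u|\ge C\Lambda^\sigma$.

Fix a shortest path from $a$ to $v$ and put $m_j=2^j\lceil8\sqrt d\,|u|\rceil$. Let $w_j$ be the vertex of this path at graph distance $m_j$ from $a$, and end the sequence with $v$ as soon as $m_j\ge\operatorname{dist}(a,v)$. Each $w_j\ne v$ lies on a shortest path from $a$ to $w_{j+1}$. By (E2) and (F3), it is within $O(\sqrt{\Lambda m_j^{1+\chi}})$ of the segment from $0$ to $w_{j+1}$. Since $|w_j|\ge m_j/2$, the unit vectors in the directions of $w_j$ and $w_{j+1}$ differ by $O(\sqrt{\Lambda m_j^{\chi-1}})$.

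These differences form a geometric series with sum at most $1/(4\sqrt d)$. All coordinates of $v/|v|$ are at least $1/(2\sqrt d)$, so all coordinates of $e=w_0/|w_0|$ are at least $1/(4\sqrt d)$. As $u$ has nonnegative coordinates, $\langle u,e\rangle\ge|u|/(4\sqrt d)$. Using (F2) and $|w_0|\ge4\sqrt d\,|u|$, we get $|uw_0|\le|w_0|-|u|/(8\sqrt d)$.

Passing to graph distances costs $O(\Lambda|u|^\chi)\le|u|/(16\sqrt d)$. Therefore
$$\operatorname{dist}(u,v)\le\operatorname{dist}(u,w_0)+\operatorname{dist}(w_0,v)\le\operatorname{dist}(a,v)-\frac{|u|}{16\sqrt d}.$$
Since $\operatorname{dist}(a,v)\le\operatorname{diam}(G)$, it follows that $|u|\le32\sqrt d\,\rho$. ∎

*Proof of Theorem 3.2, part 3.* Fix a diametral pair. We maintain a radius $\rho$ and a set $X$ of $O(1)$ vertices such that both vertices of the pair are within distance $\rho$ of $X$. Initially $\rho=\Theta(L)$ and $\rho\le L/100$. Starting from any vertex, $O(1)$ rounds of applying $\mathrm{Net}(\cdot,\rho)$ to all vertices found so far give a set that is within $\rho$ of every point of the cube.

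While $\rho\ge r_*$, we replace $X$ by $\bigcup_{x\in X}\mathrm{Net}(x,\rho)$. Both vertices of the pair now have representatives in $X$ within distance $\rho/16$. By (1), these representatives have graph distance at least $\operatorname{diam}(G)-\rho$ from each other. We compute all graph distances within $X$ by part 2, and keep only the vertices that belong to a pair whose distance is within $\rho$ of the maximum. The representatives are kept. By Lemma 3.12, all kept vertices are within $O(\rho)$ of a corner.

Next we pass to a maximal subset with pairwise graph distances greater than $\rho/4$. By (1) and a packing argument, its size is bounded by a constant that does not depend on the round. Both vertices of the diametral pair are within $\rho/16+\rho/4+\varepsilon_*\rho\le\rho/2$ of this subset, so we can halve $\rho$.

Once $\rho<r_*$, a BFS of depth $2r_*$ from $X$ finds $\Lambda^{O(1)}$ vertices that include the diametral pair. We compute all their pairwise distances and return the maximum. In total we use $\Lambda^{O(1)}+O(\log L)$ exact queries and $O(\log L)$ nets. ∎

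## 4 A Lower Bound

In the plane, the exponent $d/2=1$ is optimal simply because the path has to be written down. In higher dimensions the bottleneck is that the two searches must find each other. We show this on the torus by a birthday argument, in the spirit of the lower bounds in [2]. The algorithm may read the list of any vertex, whether or not it has seen that vertex before. The lists are sorted by vertex number.

**Theorem 4.1.** *Let $1\le r\le\sqrt d\,n^{1/d}$. Consider a Euclidean random graph on the torus, conditioned on $|st|\le r$ for two fixed vertices $s\ne t$. A randomized algorithm that reads at most $q\ge1$ adjacency lists outputs a path from $s$ to $t$ with probability $O(q^2/r^d)$.*

For $r\ge C$, such a path exists with probability $\Omega(1)$. Indeed, the giant component has $\Omega(n)$ vertices [21], so by the Cauchy–Schwarz inequality it contains $\Omega(nr^d)$ pairs at distance at most $r$. Thus $\Omega(r^{d/2})$ queries are necessary. For the largest $r$ the conditioning is void, and we obtain $\Omega(\sqrt n)$ for a random pair.

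*Proof.* We may assume that $q=O(\sqrt n)$ and that the algorithm is deterministic. We compare its execution with the following idealized experiment.

The discovered vertices are divided into groups. The vertices $s$ and $t$ each start a group, and so does every vertex that is queried before it has been discovered. Group $j$ lives in its own copy of the torus, with its first vertex at the origin. Its explored region $U_j$ is the union of the balls of radius $R$ around its queried vertices.

When a vertex $v$ of group $j$ is queried, let $Z=B(v,R)\setminus U_j$. Each undiscovered vertex independently joins group $j$, at a uniform position in $Z$, with probability
$$\frac{\operatorname{vol}(Z)}{n-\sum_i\operatorname{vol}(U_i)}=O(1/n).$$
The answer consists of the other members of group $j$ in $B(v,R)$.

Independently of all this, we translate each group $j$ by a uniform vector $Y_j$, subject only to the condition $|st|\le r$. A *collision* occurs if two translated vertices of different groups are within distance $2R$.

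In the real graph, given the answers so far and the positions of the discovered vertices, the undiscovered vertices are independent and uniform outside the explored region. Before the first collision, the translated regions are disjoint, and no queried ball contains a vertex of another group. The first vertex of a new group either falls into the explored region, which is a collision, or is uniform outside it. Hence the two experiments can be coupled so that they agree until the first collision.

When the algorithm outputs a sequence from $s$ to $t$, let $w$ be its first vertex outside the group of $s$. We make one more query, at the predecessor of $w$. Without a collision, the answer contains $w$ only if $w$ was undiscovered and joins at this moment. This has probability $O(1/n)$.

It remains to bound the probability of a collision. The number $N$ of vertices discovered in $q+1$ queries is stochastically dominated by $q+3$ plus a binomial variable with mean $O(q)$. Thus $\mathbb E[N^2]=O(q^2)$. The groups are independent of the translations, and $Y_i-Y_j$ has density $O(r^{-d})$ for $i\ne j$. A union bound over pairs of discovered vertices gives $O(q^2/r^d)$. ∎

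It is also necessary that our guarantee holds only for almost all graphs. Suppose that a deterministic algorithm leaves one list unread within graph distance $D/4$ of $s$, and one within graph distance $D/4$ of $t$. Adding an edge between these two vertices reduces the distance to at most $D/2+1$ without changing the output. An algorithm that is correct on all graphs must therefore explore a full ball of radius $D/4$.

## 5 Concentration Bounds for Graph Distances

Here we prove Theorem 2.2. We begin with the cube $\Omega=[0,\nu]^d$, where $\nu=n^{1/d}$. We take the vertices from a Poisson process of intensity $1$ on $\mathbb R^d$, and let $G$ be the graph induced on $\Omega$.

An event is *overwhelmingly likely* if it fails with probability $n^{-\omega(1)}$. The cube contains exactly $n$ points with probability $\Theta(n^{-1/2})$. Hence overwhelmingly likely properties of $G$ carry over to the model with $n$ vertices.

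We use the following published results.

**Fact 5.1** (Penrose and Pisztora; see [21, Proposition 10.13]). *For supercritical $R$, the following holds with probability $1-e^{-\Omega(b)}$ in the graph induced on a cube of side $b$. Exactly one component has Euclidean diameter at least $b/10$, and this component comes within distance $R$ of every face of the cube.*

**Fact 5.2** (a standard form of Talagrand's convex distance inequality [25]). *Let $f$ be a function of finitely many independent variables. Suppose that for every outcome $\omega$ there is a set $J(\omega)$ of at most $m$ indices such that, for all $\omega'$,*
$$f(\omega')\le f(\omega)+a\,|\{j\in J(\omega):\omega_j'\ne\omega_j\}|.$$
*Then $f$ differs from its median by at least $\lambda$ with probability at most $4\exp(-\lambda^2/(4a^2m))$.*

**Fact 5.3** (Friedrich, Sauerwald and Stauffer [13]). *With probability $1-o(1)$, all connected vertices $u,v$ of $G$ with $|uv|\ge\nu/2$ satisfy $\operatorname{dist}(u,v)=O(|uv|)$.*

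### 5.1 Local Connectivity

We first bound distances up to polylogarithmic factors.

**Lemma 5.4.** *There is $\kappa=\tilde O(1)$ with $\kappa\ge\log n$ such that the following is overwhelmingly likely. Every unit ball contains $\tilde O(1)$ vertices of $G$, and all components of $G$ but one, called $H$, have $\tilde O(1)$ vertices. Moreover, there is a map $\pi\colon\Omega\to H$ that is the identity on $H$, is constant on every other component, and satisfies*
$$|x\,\pi(x)|=\tilde O(1)\qquad\text{and}\qquad\operatorname{dist}(\pi(x),\pi(y))\le\kappa(1+|xy|).$$

*Proof.* The bound for unit balls follows from the Poisson tail and a union bound. Choose $b=\Theta(\log^2n)$ such that $2\nu/b$ is an integer. A *block* is a cube of side $b$ in $\Omega$ with corners in $(b/2)\mathbb Z^d$. It is overwhelmingly likely that all blocks satisfy Fact 5.1.

Suppose that two blocks differ by a shift of $b/2$ along an axis. The large component of the first contains a path inside their intersection of diameter at least $b/2-2R$. This path also belongs to the large component of the second. Hence the large components of all blocks lie in a single component $H$ of $G$.

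For every vertex $v$, some block contains $\Omega\cap(v+[-b/4,b/4]^d)$. If the component of $v$ in $G$ has diameter greater than $\sqrt d\,b$, then a path from $v$ leaves this set, and so $v$ lies in the large component of that block. Thus every component other than $H$ has diameter $O(b)$, and every vertex of $H$ lies in the large component of a block.

Any two vertices $u,v\in H$ are therefore connected inside $O(1+|uv|)$ blocks, each containing $\tilde O(1)$ vertices. Finally, every point of $\Omega$ is within $O(b)$ of $H$. So $\pi$ can be chosen as required. ∎

### 5.2 A Regularized Distance

A single vertex can have a large effect on the graph distance. As in [14], we remove this problem by allowing expensive shortcuts.

A *trip* is a finite sequence of moves in $\mathbb R^d$. A move is either an edge of the Poisson graph on $\mathbb R^d$, at cost $1$, or a *jump* between arbitrary points $x,y$, at cost $\kappa(1+|xy|)$. Let $\tau(x,y)$ be the minimum cost of a trip from $x$ to $y$. Then $|xy|/R\le\tau(x,y)\le\kappa(1+|xy|)$, and an optimal trip has Euclidean length $\tilde O(1+|xy|)$. The distribution of $\tau(x,y)$ depends only on $|xy|$.

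Clearly $\tau(u,v)\le\operatorname{dist}(u,v)$ for vertices of $G$. Conversely, on the event of Lemma 5.4, the cost of any move between points $x,y\in\Omega$ is at least $\operatorname{dist}(\pi(x),\pi(y))$. Hence
$$\operatorname{dist}(\pi(x),\pi(y))\le\tau(x,y)\quad\text{if an optimal trip from $x$ to $y$ stays in }\Omega.\tag{3}$$

**Lemma 5.5.** *There is $\mu\in[1/R,2\kappa]$ such that the following is overwhelmingly likely. For all $x,y\in[-n,n]^d$,*
$$\big|\tau(x,y)-\mu|xy|\big|=\tilde O\big(\sqrt{1+|xy|}\big).$$

*Proof.* The restrictions of the process to the unit cells of the integer lattice are independent, and $\tau(x,y)$ depends on finitely many of them. Fix an optimal trip, and let $J$ be the set of cells that contain an endpoint of one of its edges. Then $|J|\le2\kappa(1+|xy|)$.

Now change the process arbitrarily. For each changed cell of $J$ in turn, consider the part of the current trip from the first to the last edge with an endpoint in that cell. Replace this part by a single jump, which has length at most $2R+\sqrt d$. The result is a trip in the new configuration, and each replacement adds $O(\kappa)$ to the cost. So Fact 5.2 applies with $a=O(\kappa)$.

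Let $g(r)$ be the smallest median of $\tau(x,y)$ for $|xy|=r$. Moving $x$ and $y$ by $O(1)$ changes both $\tau(x,y)$ and $g(|xy|)$ by $O(\kappa)$. A union bound over pairs of lattice points thus shows that the following is overwhelmingly likely:
$$|\tau(x,y)-g(|xy|)|=\tilde O\big(\sqrt{1+|xy|}\big)\quad\text{for all }x,y\in[-n^2,n^2]^d.\tag{4}$$

Next we show that $g$ is almost additive. Fix an outcome satisfying (4), let $r,r'\ge0$ with $r+r'=O(n)$, and put $z=(r+r')e_1$. On the one hand, $\tau(0,z)\le\tau(0,re_1)+\tau(re_1,z)$.

On the other hand, view an optimal trip from $0$ to $z$ as a polygonal curve. It stays in $[-n^2,n^2]^d$. Let $x$ be its first point at distance $r$ from $0$, and let $y$ be its last point at distance $r'$ from $z$. Since $|xz|\ge r'$, the point $y$ does not precede $x$. Cutting the moves at $x$ and $y$ costs $O(\kappa)$, so $\tau(0,x)+\tau(y,z)\le\tau(0,z)+O(\kappa)$. With (4), the two inequalities give
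$$|g(r+r')-g(r)-g(r')|=\tilde O\big(\sqrt{1+r+r'}\big).\tag{5}$$

Let $2^k$ be the least power of two that is at least $2\sqrt d\,n$, and put $\mu=g(2^k)/2^k$. By (5), the numbers $g(2^j)/2^j$ and $g(2^{j+1})/2^{j+1}$ differ by $\tilde O(2^{-j/2})$. Summing gives $|g(2^j)-\mu2^j|=\tilde O(2^{j/2})$ for $0\le j\le k$. For general $r\le2^k$, we use (5) to remove the binary digits of $r$ one at a time, starting with the largest, until a remainder below $1$ is left. This gives $|g(r)-\mu r|=\tilde O(\sqrt{1+r})$, and (4) completes the proof. ∎

### 5.3 The Cube and the Torus

*Proof of Theorem 2.2.* Assume the events of Lemmas 5.4 and 5.5. Lemma 5.4 gives (E1), (E3) and the bound on the other components. It remains to prove that $\mu=O(1)$ and that
$$\big|\operatorname{dist}(u,v)-\mu|uv|\big|=\tilde O\big(\sqrt{1+|uv|}\big)\quad\text{for all }u,v\in H.\tag{6}$$

**The cube.** The lower bound on $\operatorname{dist}(u,v)$ follows from $\tau\le\operatorname{dist}$. Together with Fact 5.3, it shows that $\mu=O(1)$.

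For the upper bound we need trips that stay in $\Omega$. Let $x,y\in\Omega$. Every stop $w$ of an optimal trip from $x$ to $y$ lies in $[-n,n]^d$ and satisfies $\tau(x,w)+\tau(w,y)=\tau(x,y)$. By Lemma 5.5 and (F3), the trip stays within distance $\Gamma(1+|xy|)^{3/4}$ of the segment from $x$ to $y$, for some $\Gamma=\tilde O(1)$ with $\Gamma\ge\log n$. We therefore bend the segment from $u$ to $v$ slightly away from the boundary.

If $|uv|<\Gamma^5$, Lemma 5.4 suffices. Otherwise choose $a_0\in(\Gamma^5/4,\Gamma^5/2]$ such that $|uv|/a_0$ is a power of two. Let $p_0,\dots,p_m$ be, in order, the points of the segment whose distance $a_i$ from the nearer endpoint is one of $a_0,2a_0,4a_0,\dots,|uv|/2$. Put $h_i=3\Gamma a_i^{3/4}$, which is $o(a_i)$. Choose $y_i\in\Omega$ within $\sqrt d\,h_i$ of $p_i$ and at distance at least $h_i$ from the boundary.

Consider one step, and let $a=|p_ip_{i+1}|=\min\{a_i,a_{i+1}\}$. Since $1+|y_iy_{i+1}|\le2a$, an optimal trip from $y_i$ to $y_{i+1}$ stays within $2\Gamma a^{3/4}$ of the segment between them. This segment has distance at least $3\Gamma a^{3/4}$ from the boundary, so (3) applies. Let $e$ be the unit vector from $u$ towards $v$. By Lemma 5.5 and (F2),
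$$\operatorname{dist}(\pi(y_i),\pi(y_{i+1}))\le\mu|y_iy_{i+1}|+\tilde O(\sqrt a)\le\mu\langle y_{i+1}-y_i,e\rangle+\tilde O(\sqrt a).$$
When we sum over $i$, the inner products telescope to at most $|uv|$, and the errors add up to $\tilde O(\sqrt{|uv|})$. By Lemma 5.4, connecting $u$ to $\pi(y_0)$ and $\pi(y_m)$ to $v$ costs $\tilde O(1)$. This proves (6) for the cube.

**The torus.** Cut the torus open at $0$, $\nu/3$ or $2\nu/3$ in each coordinate. This gives $3^d$ spanning subgraphs, each distributed as a Euclidean random graph in the cube. We may assume that all of them have the properties proved above. For any two points, one of these cubes contains a shortest segment between them at distance at least $\nu/12$ from its boundary.

A vertex this far from the boundary either lies in the giant component of that cube, or lies in a component of size $\tilde O(1)$ that is also a component on the torus. Hence the vertices outside such small components form a single component. It satisfies (E1), (E3) and the upper bound in (6).

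For the lower bound, a shortest path has length $O(\nu)$, so we can split it into $O(1)$ pieces of Euclidean length less than $\nu/12$. Each piece is a path in the cube chosen for its two endpoints. We apply (6) to each piece and add the results. If more than one piece is needed, the upper bound implies $|uv|=\Omega(\nu)$, so the total error is $\tilde O(\sqrt{|uv|})$.

In both ground spaces, multiplying all positions by $\mu$ turns (6) into (E2) with $\chi=1/2$. ∎

## 6 Conclusion

All four classes of Table 1 now have sublinear exact shortest path algorithms that need neither coordinates nor preprocessing. The analysis in [4] identified slow growth of the search space as the reason why geometry hurts the bidirectional BFS. Our results show that the same geometry has a second effect: distances constrain each other so strongly that a thin search can keep its direction. For almost shortest paths this compensates for the slow growth. The exponent on the torus is $1/2$ in every dimension, as it is for homogeneous networks without geometry.

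For exact paths we have not determined the optimal exponent. In the plane it lies between $1/2$ and $7/8$. Our bound is dominated by the final search around the segment, so any smaller $\chi$ in Theorem 2.2 improves it. The value $\chi=1/3$ predicted for planar first-passage percolation would give $\tilde O(n^{5/6})$ by Theorem 3.2.

Two further questions concern the ground space. Our lower bound does not cover cubes of dimension $d\ge3$, where the boundary may help two distant searches to meet. Our diameter algorithm does not cover the torus, which has no corners.

Finally, our results are asymptotic and the constants are large. Whether a survey with one or two levels is useful on real spatial networks would have to be tested experimentally.

## References

1. K. S. Alexander. A note on some rates of convergence in first-passage percolation. *Annals of Applied Probability* 3, 1993.
2. N. Alon, A. Grønlund, S. F. Jørgensen, K. G. Larsen. Sublinear time shortest path in expander graphs. arXiv:2307.06113.
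3. T. Bläsius, P. Fischbeck. On the external validity of average-case analyses of graph algorithms. *ESA*, 2022.
4. T. Bläsius, C. Freiberger, T. Friedrich, M. Katzmann, F. Montenegro-Retana, M. Thieffry. Efficient shortest paths in scale-free networks with underlying hyperbolic geometry. *ACM Transactions on Algorithms* 18(2), 2022. arXiv:1805.03253.
5. T. Bläsius, A. Schaub, M. Wilhelm. Diameter computation on (random) geometric graphs. arXiv:2603.16684.
6. T. Bläsius, M. Wilhelm. Deterministic performance guarantees for bidirectional BFS on real-world networks. *IWOCA*, 2023.
7. M. Borassi, E. Natale. KADABRA is an adaptive algorithm for betweenness via random approximation. *ESA*, 2016.
8. D. Braginsky, D. Estrin. Rumor routing algorithm for sensor networks. *WSNA*, 2002.
9. S. Cerf, B. Dayan, U. De Ambroggio, M. Kaufmann, J. Lengler, U. Schaller. Balanced bidirectional breadth-first search on scale-free networks. arXiv:2410.22186.
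10. T. M. Chan, H.-C. Chang, J. Gao, S. Kisfaludi-Bak, H. Le, D. W. Zheng. Truly subquadratic time algorithms for diameter and related problems in graphs of bounded VC-dimension. *FOCS*, 2025.
11. C.-F. Chou, J.-J. Su, C.-Y. Chen. Straight line routing for wireless sensor networks. *ISCC*, 2005.
12. V. Dani, J. Díaz, T. P. Hayes, C. Moore. Improved reconstruction of random geometric graphs. *ICALP*, 2022.
13. T. Friedrich, T. Sauerwald, A. Stauffer. Diameter and broadcast time of random geometric graphs in arbitrary dimensions. *Algorithmica* 67, 2013.
14. O. Garet, R. Marchand. Moderate deviations for the chemical distance in Bernoulli percolation. *ALEA* 7, 2010.
15. B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan, J. Tětek. Bidirectional Dijkstra's algorithm is instance-optimal. *SOSA*, 2025.
16. C. D. Howard, C. M. Newman. Geodesics and spanning trees for Euclidean first-passage percolation. *Annals of Probability* 29, 2001.
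17. A. Karczmarz, J. Pawlewicz, P. Sankowski. Sublinear average-case shortest paths in weighted unit-disk graphs. *SoCG*, 2021. arXiv:2103.09684.
18. L. R. de Lima, D. Valesin. Speed of convergence and moderate deviations of FPP on random geometric graphs. Preprint, 2024.
19. D. Moore, J. Leonard, D. Rus, S. Teller. Robust distributed network localization with noisy range measurements. *SenSys*, 2004.
20. D. Niculescu, B. Nath. Trajectory based forwarding and its applications. *MobiCom*, 2003.
21. M. Penrose. *Random Geometric Graphs*. Oxford University Press, 2003. Proposition 10.13 originates in M. Penrose, A. Pisztora, Large deviations for discrete and continuous percolation, *Advances in Applied Probability* 28, 1996.
22. R. Sarkar, X. Zhu, J. Gao. Double rulings for information brokerage in sensor networks. *MobiCom*, 2006.
23. R. Sedgewick, J. S. Vitter. Shortest paths in Euclidean graphs. *Algorithmica* 1, 1986.
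24. D. Shanks. Class number, a theory of factorization, and genera. *Proceedings of Symposia in Pure Mathematics* 20, 1971.
25. M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publications Mathématiques de l'IHÉS* 81, 1995.
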